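\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\De}{\Delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\schw}{\stackrel{d}{\longrightarrow}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\ucp}{\stackrel{\mbox{\tiny u.c.p.}}{\Longrightarrow}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On all possible limits of power variations of Brownian semi-stationary processes}
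\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first order asymptotics of power variations of Brownian semi-stationary ($\mathcal{BSS}$) processes with an arbitrary square integrable weight function. If the normalised power variations of a non-smooth $\mathcal{BSS}$ model converge in law as the mesh tends to zero, then they converge in probability, and the limit is a functional of shifted intermittency governed by a probability measure $\Pi$. We give a necessary and sufficient condition for this convergence. Every probability measure $\Pi$ on $[0,\infty)$ occurs, even with the covariance function of a standard model, which solves an open problem of Podolskij. Convergence of the concentration measures to $\Pi$ is a sufficient condition precisely when $\Pi$ is singular. Along subsequences new limits appear, which involve independent noises and a compact group, and we classify them. Finally, we apply the theory to the realised ratio statistic.
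\end{abstract}

\section{Introduction}

Brownian semi-stationary processes go back to Barndorff-Nielsen and Schmiegel \cite{BS07,BS09}, who used them to describe the velocity in a turbulent flow. In the absence of drift they have the form
\[
X_t=\int_{-\infty}^t g(t-s)\sigma_s W(ds),\qquad t\in\R,
\]
with a white noise $W$, a weight function $g\in\LL^2(\R_+)$ and a random intermittency $\sigma$. Inference on $\sigma$ rests on power variations, and the most basic question is what they converge to. The known answers involve the \textit{concentration measures}
\[
\Pi_\De(dx)=\frac{\{g(x)-g(x-\De)\}^2}{\tau(\De)^2}\,dx,\qquad \tau(\De)^2=\int_\R\{g(x)-g(x-\De)\}^2dx .
\]
The papers \cite{BCP11,BCP13,CHPP13} treat weight functions with a power singularity at $0$. There $\Pi_\De\schw\delta_0$, and the realised quadratic variation estimates $\int_0^t\sigma_u^2du$. G\"artner and Podolskij \cite{GP} allowed finitely many power singularities. They proved that $\Pi_\De$ converges to a measure $\Pi$ with finite support and that
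\begin{align}\label{GP}
\frac{\De}{\tau(\De)^2}\sum_{i=1}^{[t/\De]}(X_{i\De}-X_{(i-1)\De})^2\ucp\int_0^t\int_0^\infty\sigma^2_{u-\theta}\,\Pi(d\theta)\,du\qquad\text{as }\De\to0,
\end{align}
where $\ucp$ denotes locally uniform convergence in probability. Barndorff-Nielsen and Schmiegel had found limits of this form for $\sigma$ independent of $W$, under implicit conditions on $g$. Analogues for two-parameter fields with independent $\sigma$ are given in \cite{BG11,Pa14}, and the general theorem of \cite{Pa14} requires the support of $\Pi$ to be a Lebesgue null set. Later work on multivariate and L\'evy driven models, such as \cite{PV,LP}, is again designed for power type weight functions.

Three questions have remained. Are there limits other than \eqref{GP}? For which $g$ does \eqref{GP} hold, and when is the condition $\Pi_\De\schw\Pi$, described in \cite{GP} as necessary but not sufficient, already enough? Which measures $\Pi$ occur? Whether a continuous $\Pi$ is possible is stated as an open problem in \cite[Section 4.1.2]{Po15}.

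The aim of this paper is to answer these questions for all $g\in\LL^2(\R_+)$, all powers and differences of all orders, with $\sigma$ allowed to depend on $W$. Leaving aside the elementary case of a differentiable process, we prove the following.
\begin{itemize}
\item As $\De\to0$ there are no other limits. If one power variation converges in law for all bounded continuous deterministic $\sigma$, then all power variations satisfy a law of large numbers of the type \eqref{GP}. This happens if and only if $\Pi_\De$ converges and the spectral measure of the increments does not concentrate (Theorem \ref{th1}).
\item Every probability measure $\Pi$ on $\R_+$ occurs, and $X$ may at the same time have the covariance of any standard model. The condition $\Pi_\De\schw\Pi$ implies \eqref{GP} for all $g$ if and only if $\Pi$ is singular (Theorem \ref{th2}).
\item Along sequences $\De_n\to0$ there are other limits, and we describe exactly which ones (Theorem \ref{th3}).
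\end{itemize}

To our knowledge the first statement is new even for stationary Gaussian processes. Theorems of L\'evy--Baxter type assume smoothness or concavity of the covariance; see e.g.\ \cite{Ba56,MR08}. For quadratic variations of Gaussian vectors, Viitasaari \cite{V19} characterised convergence to a constant through the covariance matrix, and our spectral condition is the frequency version of his criterion. The possible limit laws of Gaussian quadratic forms are described in \cite{NP12}. These results do not exclude a random limit. We exclude it by an aliasing argument: a random limit requires a spectral peak at a high frequency, and sampling this peak exactly at its Nyquist rate changes the variance. The tools that we borrow are concentration-compactness and profile decompositions \cite{L84,Ge98,MV16}, Wiener's lemma, Bohr sets, and the classical fact that inner functions preserve the covariance of a causal moving average.

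Section 2 contains the model and the assumptions, and Section 3 the limit theorems. Section 4 treats the ratio statistic. The proofs of the limit theorems are given in Section 5.

\section{The setting}

\subsection{Model}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\PP)$ satisfy the usual conditions, and let $W$ be an adapted white noise whose restriction to $(t,\infty)$ is independent of $\mathcal F_t$ for every $t$. A \textit{weight function} is a non-zero real function $g\in\LL^2(\R)$ that vanishes outside $\R_+=[0,\infty)$. We consider the $\mathcal{BSS}$ process and its \textit{Gaussian core},
\[
X_t=\int_{-\infty}^tg(t-s)\sigma_sW(ds),\qquad G_t=\int_{-\infty}^tg(t-s)W(ds).
\]
The order $k\ge1$ of the differences is fixed throughout. We write $\|\cdot\|$ for the $\LL^2$-norm and put
\[
\nabla_\De h(x):=\sum_{j=0}^k(-1)^j\binom kj h(x-j\De),\qquad\tau(\De):=\|\nabla_\De g\|>0,
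\]
\[
\varphi_\De:=\frac{\nabla_\De g}{\tau(\De)},\qquad\Pi_\De(dx):=\varphi_\De(x)^2dx .
\]
Our statistics are
\begin{align}\label{V}
V(X,f,\De)_t:=\De\sum_{i=k}^{[t/\De]}f\Big(\frac{\nabla_\De X_{i\De}}{\tau(\De)}\Big),
\end{align}
and we write $V(X,p,\De)$ when $f(x)=|x|^p$. The standard normal law is denoted by $\gamma$ and its $p$-th absolute moment by $m_p$.

With $\widehat g(\xi)=\int e^{\ii\xi x}g(x)dx$, the spectral measure of $G$ is $\mu(d\xi)=(2\pi)^{-1}|\widehat g(\xi)|^2d\xi$. The normalised increments of $G$ have the spectral measure
\[
\nu_\De(d\xi):=\frac{|\widehat\varphi_\De(\xi)|^2}{2\pi}d\xi=\frac{\Lambda(\De\xi)}{\tau(\De)^2}\mu(d\xi),\qquad\Lambda(x):=|1-e^{\ii x}|^{2k},
\]
which is a symmetric probability measure. On the grid $\De\Z$ frequencies are only seen modulo $2\pi/\De$. We therefore measure the concentration of $\nu_\De$ by
\begin{align}\label{kappa}
\kappa(\De):=\sup_{\lambda\in\R}\nu_\De\Big([\lambda,\lambda+1]+\frac{2\pi}{\De}\Z\Big).
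\end{align}

\subsection{Main assumptions}

We use two assumptions. The first one only says that $G$ is not $k$ times differentiable in mean square.

\medskip\noindent
(A): $\int\xi^{2k}\mu(d\xi)=\infty$, i.e.\ $g$ is not in the Sobolev space $H^k(\R)$.

\medskip\noindent
(B): $\sigma$ is adapted and c\`adl\`ag, and $f$ is continuous. For some $q\ge2$ we have $\sup_{s\le0}\E|\sigma_s|^q<\infty$, and $f(x)/|x|^q$ has a finite limit as $|x|\to\infty$.

\begin{rem}\label{rem1}\rm
If (A) fails, then $\tau(\De)\sim\De^k\|g^{(k)}\|$ and $\varphi_\De\to\varphi:=g^{(k)}/\|g^{(k)}\|$ in $\LL^2$. Hence $\Pi_\De\schw\varphi^2dx$ and
\[
V(X,f,\De)_t\ucp\int_0^tf\Big(\int\varphi(u-s)\sigma_sW(ds)\Big)du .
\]
This is clear for bounded $\sigma$ and $f$, and it extends to (B) as in Step 2 of the proof of Proposition \ref{prop1}. So (A) excludes nothing of interest. \qed
\end{rem}

\section{Limit theorems}

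\subsection{Law of large numbers}

Let $\Pi$ be a probability measure on $\R_+$. We say that the \textit{law of large numbers holds with $\Pi$} if, for all $\sigma$ and $f$ satisfying (B),
\begin{align}\label{LLN}
V(X,f,\De)_t\ucp\int_0^t\int_\R f(x\Sigma_u)\gamma(dx)\,du,\qquad\Sigma_u:=\Big(\int\sigma_{u-\theta}^2\Pi(d\theta)\Big)^{1/2}.
\end{align}
For $f(x)=|x|^p$ the limit equals $m_p\int_0^t\Sigma_u^pdu$. The notation $\De\to0$ always means that $\De$ runs through all positive reals. Our main result shows that \eqref{LLN} is the only possible limit theorem of first order, and when it holds.

\begin{theo}\label{th1}
Assume that (A) holds and fix $p,t>0$. As $\De\to0$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $V(X,p,\De)_t$ converges in law for every bounded continuous deterministic $\sigma$.
\item[(ii)] $\Pi_\De\schw\Pi$ for a probability measure $\Pi$, and $\kappa(\De)\to0$.
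\item[(iii)] The law of large numbers holds with some probability measure.
\end{itemize}
The measures in (ii) and (iii) coincide. Furthermore, $V(G,p,\De)_t$ converges in law if and only if $\kappa(\De)\to0$, and then the limit is the constant $m_pt$.

All assertions remain true along a fixed sequence $\De_n\to0$ if convergence in law is replaced by convergence in probability.
\end{theo}

The next theorem concerns the measure $\Pi$. Singularity refers to the Lebesgue measure.

\begin{theo}\label{th2}
Let $\Pi$ be any probability measure on $\R_+$.
\begin{itemize}
\item[(i)] Let $g_0$ be a weight function whose concentration measures converge to $\delta_0$ as $\De\to0$. Then there is a weight function $g$ with $|\widehat g|=|\widehat g_0|$ for which the law of large numbers holds with $\Pi$ as $\De\to0$.
\item[(ii)] Suppose that $\Pi$ is singular. For every weight function and every sequence $\De_n\to0$ with $\Pi_{\De_n}\schw\Pi$, condition (A) is satisfied and the law of large numbers holds with $\Pi$ along $(\De_n)$.
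\item[(iii)] Suppose that $\Pi$ is not singular. Then there is a weight function satisfying (A) such that $\Pi_\De\schw\Pi$ as $\De\to0$, while $V(G,p,\De)_t$ does not converge in law for any $p,t>0$.
\end{itemize}
\end{theo}

\begin{rem}\rm
In (i) we may take $g_0(x)=e^{-x}$, $x>0$, or a gamma kernel $x^\alpha e^{-x}$ with $0<|\alpha|<1/2$ (cf.\ \cite[Proposition 3.1]{GP}). Thus there is a $\mathcal{BSS}$ model whose Gaussian core is an Ornstein--Uhlenbeck process and for which \eqref{GP} holds with the uniform distribution on $[0,1]$. Part (ii) contains the law of large numbers of \cite{GP}, once $\Pi_\De\schw\Pi$ is known, and extends it to all powers. It also covers dense sets of atoms and singular continuous measures. \qed
\end{rem}

\subsection{Limits along subsequences}

A \textit{profile} consists of an at most countable, possibly empty, family of angles $\omega_j\in(0,2\pi)$ and complex functions $\psi_j\in\LL^2(\R_+)$, $j\in\mathcal J$, and of a measure $\rho$ on $\R_+$, such that
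\begin{align}\label{Pi}
\Pi(dx):=\rho(dx)+\sum_j|\psi_j(x)|^2dx
\end{align}
is a probability measure. The angles need not be distinct. Let $K$ be the closure of $\{(e^{\ii m\omega_j})_{j\in\mathcal J}:m\in\Z\}$ in the product topology. It is a compact group, and $dz$ denotes its Haar probability measure. On an extension of the probability space we take complex noises $W^j$ whose real and imaginary parts are white noises, independent of each other and of $\mathcal F$. We set
\begin{align}
U_u^j&:=\int\psi_j(u-s)\sigma_sW^j(ds),\nonumber\\
Y_{u,z,x}&:=\sum_j\re(z_jU_u^j)+x\Big(\int\sigma_{u-\theta}^2\rho(d\theta)\Big)^{1/2},\label{Y}\\
L(f)_t&:=\int_0^t\int_K\int_\R f(Y_{u,z,x})\,\gamma(dx)\,dz\,du,\nonumber
\end{align}
using a jointly measurable version of $Y$. We write $\stab$ for $\mathcal F$-stable convergence in law, i.e.\ joint convergence in law with every $\mathcal F$-measurable variable, in $\mathbb D([0,T])$ with the uniform topology for every $T$.

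\begin{theo}\label{th3}
(i) Assume that (A) holds, $\De_n\to0$ and $(\Pi_{\De_n})$ is tight. Then there are a profile and a subsequence along which $\Pi_{\De_n}$ converges to the measure \eqref{Pi} and
\begin{align}\label{sub}
V(X,f,\De_n)\stab L(f)\qquad\text{for all $\sigma$ and $f$ satisfying (B).}
\end{align}
(ii) Conversely, for every profile there are a weight function satisfying (A) and a sequence $\De_n\to0$ for which both convergences hold.
\end{theo}

\begin{ex}\rm
Take one angle $\omega=\pi$, a real $\psi\in C_c^\infty((0,\infty))$ with $\|\psi\|=1$, and $\rho=0$. The proof of (ii) realises this profile by $g(x)=\psi(x)\sum_n\varepsilon_n\cos(3\pi x/\De_n)$ with rapidly decreasing $\varepsilon_n$ and $\De_n$. Here $K=\{\pm1\}$ and
\[
V(X,2,\De_n)_t\stab\int_0^t\Big(\int\psi(u-s)\sigma_sW'(ds)\Big)^2du,
\]
where $W'$ is a white noise independent of $\mathcal F$. A new noise thus enters already at first order. The example shows that the first part of Theorem \ref{th1} is false along a general sequence. \qed
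\end{ex}

\begin{rem}\rm
Tightness only prevents the increments from being dominated by the infinitely remote past. It holds under (A) whenever $g\in H^k((a,\infty))$ for some $a$, since then $\int_{a+1}^\infty(\nabla_\De g)^2dx=O(\De^{2k})=o(\tau(\De)^2)$. We also note that all our results are of first order. We make no claim about central limit theorems in this generality. \qed
\end{rem}

\section{The ratio statistic}

The smoothness parameter $\alpha$ is usually introduced through the shape of $g$. We introduce it through the variogram $R_G(\De):=\E[(G_\De-G_0)^2]$, which we do not assume to be differentiable.

\begin{lem}\label{lem1}
Let $R_G$ be regularly varying at $0$ with index $2\alpha+1$, where $|\alpha|<1/2$. Then (A) holds, $\kappa(\De)\to0$ and $\tau(2\De)^2/\tau(\De)^2\to2^{2\alpha+1}$.
\end{lem}
\textit{Proof.} For $m\in\Z$ we have
\[
\mathrm{cov}(\nabla_\De G_{m\De},\nabla_\De G_0)=-\frac12\sum_{j,l=0}^k(-1)^{j+l}\binom kj\binom klR_G(|m-j+l|\De).
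\]
After division by $R_G(\De)$ this converges to the autocovariance of the $k$-th order differences of a fractional Brownian motion with Hurst parameter $\alpha+1/2$. The latter is positive at $m=0$ and tends to $0$ as $m\to\infty$. Thus $\tau(\De)^2\sim cR_G(\De)$, which gives the first and the last assertion. Moreover, the image of $\nu_\De$ under $\xi\mapsto e^{\ii\De\xi}$ converges weakly to a measure whose Fourier coefficients tend to $0$, and which therefore has no atoms. As $\kappa(\De)$ is the largest mass of an arc of length $\De$, it tends to $0$. \qed

\medskip
Put $QV(\De)_t:=\sum_{i=k}^{[t/\De]}(\nabla_\De X_{i\De})^2=\De^{-1}\tau(\De)^2V(X,2,\De)_t$. Lemma \ref{lem1} and Theorem \ref{th1} immediately give the following result for the ratio statistic of \cite{BCP11,CHPP13,GP}, computed here on the grids $\De\Z$ and $2\De\Z$.

\begin{theo}\label{th4}
Assume the condition of Lemma \ref{lem1} and that $\Pi_\De\schw\Pi$ for some probability measure $\Pi$. Then the law of large numbers holds with $\Pi$. If $\sigma$ is as in (B) and $\int_0^t\Sigma_u^2du>0$ almost surely, then
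\[
\frac12\log_2\frac{QV(2\De)_t}{QV(\De)_t}\toop\alpha .
\]
\end{theo}

Estimation of $\alpha$ is therefore robust against every $\Pi$. Estimation of $\sigma$ is not. If $\E\sigma_s^2$ is constant, the covariance of $X$ depends on $g$ only through $|\widehat g|$. By Theorem \ref{th2}(i), even a perfect fit of the covariance function does not justify the standard assumption $\Pi=\delta_0$.

\section{Proofs}

The letters $c$ and $C$ denote positive constants whose values may vary. Given $\De_n\to0$, we write $\varphi_n=\varphi_{\De_n}$, $\Pi_n=\Pi_{\De_n}$, and $[u]_n=\De_n[u/\De_n]$ for $u\in\R$.

\subsection{Some preliminaries}

Under (A), Fatou's lemma gives $\tau(\De)/\De^k\to\infty$. Hence, for every $R$,
\begin{align}\label{zero}
\nu_\De\Big([-R,R]+\frac{2\pi}\De\Z\Big)\le\frac{(R\De)^{2k}\|g\|^2}{\tau(\De)^2}\to0 .
\end{align}
In particular, $\varphi_\De\to0$ weakly in $\LL^2$.

In this subsection $\T_n$ is either the circle $\R/(2\pi/\De_n)\Z$ for all $n$, or the line $\R$ for all $n$. We write $|\lambda|$ for the distance of $\lambda\in\T_n$ from $0$ and $B(\lambda,R)$ for closed balls. Put $e_n^\lambda(u)=\exp(\ii\lambda[u]_n)$ in the first case and $e_n^\lambda(u)=\exp(\ii\lambda u)$ in the second. In both cases
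\begin{align}\label{osc}
\Big|\int_a^be_n^\lambda(u)du\Big|\le2\De_n+\frac{\pi}{|\lambda|}.
\end{align}
Thus $e_n^{\lambda_n}\to0$ weakly in $\LL^2_{loc}$ if $|\lambda_n|\to\infty$. The next two lemmas are standard forms of Wiener's lemma and of concentration-compactness (cf.\ \cite{L84,MV16}).

\begin{lem}\label{wiener}
Let $\varrho_n$ be complex measures on $\T_n$ with bounded total variation and $\sup_\lambda|\varrho_n|(B(\lambda,1))\to0$. Then $\int e_n^\lambda\,\varrho_n(d\lambda)\to0$ in $\LL^2_{loc}$.
\end{lem}
\textit{Proof.} By \eqref{osc}, the squared norm on $[-T,T]$ is at most $C(\De_n+R^{-1})+CT\sup_\lambda|\varrho_n|(B(\lambda,R))$ for every $R$. \qed

\begin{lem}\label{cc}
Let $\nu_n$ be probability measures on $\T_n$. Along a subsequence there are Borel sets $Z_n$ and at most countably many (possibly no) sequences $(\lambda_n^j)_n$, $j=1,2,\dots$, such that:
\begin{itemize}
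\item[(a)] $|\lambda_n^j-\lambda_n^l|\to\infty$ for $j\ne l$, and $\liminf_n\nu_n(B(\lambda_n^j,R))>0$ for some $R=R(j)$;
\item[(b)] $\sup_\lambda\nu_n(Z_n\cap B(\lambda,1))\to0$;
\item[(c)] for every $\varepsilon>0$ there are $J,R<\infty$ such that the complement of $Z_n\cup\bigcup_{j\le J}B(\lambda_n^j,R)$ has $\nu_n$-mass at most $\varepsilon$ for large $n$.
\end{itemize}
\end{lem}
\textit{Proof.} Suppose that $J\ge0$ sequences have been chosen, and let
\[
b_J=\lim_{R\to\infty}\limsup_n\ \sup\{\nu_n(B(\lambda,1)):|\lambda-\lambda_n^j|\ge R\text{ for all }j\le J\}.
\]
If $b_J=0$, we stop. Otherwise we pass to a subsequence and choose $\lambda_n^{J+1}$, diverging from the previous sequences, with $\nu_n(B(\lambda_n^{J+1},1))\ge b_J/2$. Along a diagonal subsequence all limits $p_j(R)=\lim_n\nu_n(B(\lambda_n^j,R))$, $R\in\N$, exist. Finitely many of these balls are eventually disjoint, so $\sum_Jb_J\le2$ and $p:=\sum_j\sup_Rp_j(R)\le1$. Let $J_n$ increase to the number of sequences and $R_n\to\infty$, both so slowly that $\bigcup_{j\le J_n}B(\lambda_n^j,R_n)$ has mass tending to $p$. Let $Z_n$ be the complement of this union. Then (a) and (c) hold, and the upper limit in (b) is at most $b_J$ for every $J$. \qed

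\medskip
The following proposition reduces Theorem \ref{th3} to a deterministic statement. For a profile and $b\in C_c(\R)$ we define the continuous function
\[
c^b(u,z;u',z'):=\re\sum_jz_j\overline{z_j'}\int\psi_j(u-s)\overline{\psi_j(u'-s)}\,b(s)ds,\qquad|z_j|=|z_j'|=1 .
\]

\begin{prop}\label{prop1}
Assume (A), fix a profile and suppose that $\Pi_n$ converges to the measure \eqref{Pi}. Suppose that there are measurable functions $z_j^n$ on $\R_+$ of modulus one such that:
\begin{itemize}
\item[(P1)] for every finitely supported $m\in\Z^{\mathcal J}$, the product $\prod_j(z_j^n)^{m_j}$ converges weakly in $\LL^2_{loc}$ to $1$ if $\sum_jm_j\omega_j\in2\pi\Z$, and to $0$ otherwise;
\item[(P2)] for every $b\in C_c(\R)$ we have, in $\LL^2_{loc}(\R_+^2)$,
\[
\int\varphi_n([u]_n-s)\varphi_n([u']_n-s)b(s)ds-c^b(u,z^n(u);u',z^n(u'))\to0 .
\]
\end{itemize}
Then \eqref{sub} holds.
\end{prop}
\textit{Proof.} Put $Y_u^n=\int\varphi_n([u]_n-s)\sigma_sW(ds)$. For $t\ge k\De_n$,
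\[
V_t^n:=V(X,f,\De_n)_t=\int_{k\De_n}^{[t]_n+\De_n}f(Y_u^n)du .
\]
\textit{Step 1.} Let $f$ be bounded and let $\sigma$ be \textit{elementary}. By this we mean a finite sum $\sigma=\sum_a\xi_ab_a$, where $b_a\in C_c(\R)$ vanishes on $(-\infty,s_a]$ and $\xi_a$ is bounded and $\mathcal F_{s_a}$-measurable. Then $Y_u^n=\sum_a\xi_aN_u^{n,a}$ with the Gaussian variables $N_u^{n,a}=\int\varphi_n([u]_n-s)b_a(s)W(ds)$. The paths of $V^n$ are within $O(\De_n)$ of $\|f\|_\infty$-Lipschitz functions, which gives tightness and boundedness. It thus suffices to prove that
\begin{align}\label{mom}
\E\Big[H\prod_{l=1}^rV_{t_l}^n\Big]\to\E\Big[H\prod_{l=1}^rL(f)_{t_l}\Big]
\end{align}
for all bounded $\mathcal F$-measurable $H$ and all $t_1,\dots,t_r>0$.

For $\mathbf u=(u_1,\dots,u_r)$ let $\mathbf C_n(\mathbf u)$ be the covariance matrix of $(N_{u_l}^{n,a})_{a,l}$. For a covariance matrix $\mathbf C$ put
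\[
\Phi(\mathbf C)=\E\Big[H\prod_lf\Big(\sum_a\xi_aN^{a,l}\Big)\Big],
\]
where $(N^{a,l})\sim\mathcal N(0,\mathbf C)$ is independent of $\mathcal F$. The function $\Phi$ is bounded and continuous. Since $\varphi_n\to0$ weakly, $N_u^{n,a}$ is asymptotically uncorrelated with every Wiener integral of $W$. Along any subsequence on which $\mathbf C_n(\mathbf u)$ converges, the vector $(N^{n,a}_{u_l})$ therefore converges stably to a Gaussian vector independent of $\sigma(W)$. As it is $\sigma(W)$-measurable, conditioning shows the same with $\mathcal F$ in place of $\sigma(W)$. Hence $\E[H\prod_lf(Y^n_{u_l})]-\Phi(\mathbf C_n(\mathbf u))\to0$ for every $\mathbf u$, and the left side of \eqref{mom} equals
\[
\int_{\prod_l[0,t_l]}\Phi(\mathbf C_n(\mathbf u))d\mathbf u+o(1).
\]
Let $\mathbf u$ be uniform on this box. A character $\prod_jz_j^{m_j}$ is trivial on $K$ if and only if $\sum_jm_j\omega_j\in2\pi\Z$. So by (P1) the family $(u_l,z^n(u_l))_l$ converges in law to $(u_l,z^{(l)})_l$, where the $z^{(l)}$ are Haar distributed on $K$ and all variables are independent. By (P2) and $\Pi_n\schw\Pi$, the matrix $\mathbf C_n(\mathbf u)$ converges in law to the matrix $\mathbf C(\mathbf u,\mathbf z)$ with entries
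\[
c^{b_ab_{a'}}(u_l,z^{(l)};u_{l'},z^{(l')})\quad(l\ne l'),\qquad\int(b_ab_{a'})(u_l-\theta)\Pi(d\theta)\quad(l=l').
\]
For this matrix, $(\sum_a\xi_aN^{a,l})_l$ is $\mathcal F$-conditionally centred Gaussian with covariances $c^{\sigma^2}(u_l,z^{(l)};u_{l'},z^{(l')})$ and variances $\Sigma_{u_l}^2$. By \eqref{Pi} and \eqref{Y}, this is also the conditional law of $(Y_{u_l,z^{(l)},x_l})_l$ for independent standard normal $x_l$. By Fubini's theorem $\iint\Phi(\mathbf C(\mathbf u,\mathbf z))d\mathbf z\,d\mathbf u$ is the right side of \eqref{mom}.

For elementary $\sigma$ all moments of $Y^n$ and $Y$ are bounded. By truncation the result extends to every $f$ in (B).

\medskip\noindent
\textit{Step 2.} Let $\sigma$ be as in (B). Fix $T$ and denote by $\|\cdot\|_q$ the $\LL^q$-norm on $[0,T]$ or on $[0,T]\times K\times(\R,\gamma)$. We can write $f$ as the sum of a multiple of $|x|^q$, a function in $C_c(\R)$ and a function bounded by an arbitrarily small multiple of $1+|x|^q$. Hence, for every $\varepsilon>0$,
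\[
|f(x+y)-f(x)|\le\varepsilon(1+|x|^q)+C_\varepsilon|y|^q .
\]
It therefore suffices to find, for every $\varepsilon>0$, an elementary $\sigma'$ with
\[
\limsup_n\PP(\|Y^n(\sigma)-Y^n(\sigma')\|_q>\varepsilon)\le\varepsilon,\qquad\PP(\|Y(\sigma)-Y(\sigma')\|_q>\varepsilon)\le\varepsilon .
\]
Note that this also gives tightness of $\|Y^n(\sigma)\|_q$. The inequalities of Burkholder and Jensen yield
\begin{align}\label{bdg}
\E\|Y^n(\sigma)-Y^n(\sigma')\|_q^q\le C\int_0^T\int\E|(\sigma-\sigma')_{[u]_n-\theta}|^q\,\Pi_n(d\theta)\,du .
\end{align}
The same bound holds for $Y$, with $u$ and $\Pi$ in place of $[u]_n$ and $\Pi_n$. Here the last term of \eqref{Y} is handled by the triangle inequality in $\LL^2(\rho)$.

By \eqref{bdg}, (B) and tightness of $(\Pi_n)$, we may replace $\sigma$ by $\sigma1_{[-R,\infty)}$ with large $R$. Next we set $\sigma$ equal to $0$ from the time $(T+1)\wedge\inf\{s\ge-R:|\sigma_s|>M\}$ on. For large $M$ this changes $Y^n$ and $Y$ on $[0,T]$ only on an event of small probability. So we may assume that $\sigma$ is bounded and vanishes outside a fixed interval. The process $\sigma'_s=\sum_{a\in\Z}\sigma_{(a-1)/m}(1-|ms-a|)_+$ is then elementary. Let $O_m(s)$ be the oscillation of $\sigma$ on $[s-3/m,s+3/m]$. For $\De_n\le1/m$ both bounds are at most $C\int_\R\E[O_m(s)^q]ds$. This tends to $0$ as $m\to\infty$, since the paths of $\sigma$ have at most countably many discontinuities. \qed

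\subsection{Proof of Theorem \ref{th3}}

\textit{Proof of part (i).} We pass to subsequences without further mention and assume that $\Pi_n\schw\Pi$. Let $\nu_n$ be the projection of $\nu_{\De_n}$ on $\T_n=\R/(2\pi/\De_n)\Z$, and apply Lemma \ref{cc}.

\medskip\noindent
\textit{Step 1: the angles.} Let $\mathcal M$ be the countable group of finitely supported integer vectors $m=(m_j)$, and write $m\cdot\lambda_n=\sum_jm_j\lambda_n^j\in\T_n$. We may assume that, for every $m$, either $|m\cdot\lambda_n|\to\infty$ or $|m\cdot\lambda_n-\beta(m)|\to0$ for a real number $\beta(m)$. The vectors of the second kind form a subgroup $\Gamma$, on which $\beta$ is additive. Since $\R$ is divisible, $\beta$ extends to a homomorphism $m\mapsto\sum_jm_j\beta_j$ on $\mathcal M$. We replace $\lambda_n^j$ by $\lambda_n^j-\beta_j$, which preserves (a)--(c). Now
\begin{align}\label{rel}
|m\cdot\lambda_n|\to0\quad\text{for }m\in\Gamma,\qquad|m\cdot\lambda_n|\to\infty\quad\text{for }m\notin\Gamma .
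\end{align}
Put $\mathcal G=\mathcal M/\Gamma$. If $r\in\N$ and $rm\in\Gamma$, then $m\cdot\lambda_n$ is within $o(1)$ of the subgroup of order $r$ of $\T_n$. Among $r+1$ such vectors, two are within $o(1)$ of the same point for infinitely many $n$, and by \eqref{rel} their difference lies in $\Gamma$. So the equation $rd=0$ has at most $r$ solutions in $\mathcal G$. Consequently all finite subgroups of $\mathcal G$ are cyclic, and the torsion subgroup embeds into $\Q/\Z$. By divisibility this embedding extends to a homomorphism on $\mathcal G$. Together with the natural map to $\mathcal G\otimes\Q$, it embeds $\mathcal G$ into $(\Q/\Z)\times(\mathcal G\otimes\Q)$, which is isomorphic to a subgroup of $\R/2\pi\Z$. Hence there are $\omega_j\in[0,2\pi)$ with
\begin{align}\label{omega}
\sum_jm_j\omega_j\in2\pi\Z\quad\Longleftrightarrow\quad m\in\Gamma .
\end{align}
By (a) and \eqref{zero} we have $|\lambda_n^j|\to\infty$, so $\omega_j\ne0$. We put $z_j^n=e_n^{\lambda_n^j}$. Then (P1) follows from \eqref{osc}, \eqref{rel} and \eqref{omega}.

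\medskip\noindent
\textit{Step 2: the functions.} The kernel
\[
A_n(y,x)=\frac1{\De_n}\int_0^{\De_n}\varphi_n([y]_n+r)\varphi_n([x]_n+r)dr
\]
defines a non-negative operator on complex $\LL^2(\R)$ with trace one, and $A_n(x,x)dx\schw\Pi$. We may assume that $\overline{z_j^n(y)}A_n(y,x)z_j^n(x)$ converges weakly in $\LL^2(\R^2)$ for every $j$. The limit is the kernel of a non-negative operator $A^{(j)}$.

Let $\chi$ be real, bounded and continuous, and let $(b_l)$ be an orthonormal basis. By (a) and \eqref{osc}, any finitely many of the vectors $z_j^nb_l$ are asymptotically orthonormal. Thus, for finite sums,
\[
\sum_{j,l}\langle\chi A^{(j)}\chi b_l,b_l\rangle=\lim_n\sum_{j,l}\langle\chi A_n\chi z_j^nb_l,z_j^nb_l\rangle\le\lim_n\mathrm{tr}(\chi A_n\chi)=\int\chi^2d\Pi .
\]
Taking $\chi=1$ we see that $A^{(j)}$ has finite trace, so $A^{(j)}(y,x)=\sum_l\psi_{j,l}(y)\overline{\psi_{j,l}(x)}$ with $\sum_{j,l}\|\psi_{j,l}\|^2\le1$. Taking general $\chi$ we see that $\rho:=\Pi-\sum_{j,l}|\psi_{j,l}|^2dx$ is non-negative. In particular the $\psi_{j,l}$ vanish outside $\R_+$. We obtain a profile indexed by the pairs $(j,l)$, to which we attach $\omega_j$ and $z_j^n$. Property (P1) remains valid.

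\medskip\noindent
\textit{Step 3: proof of (P2).} Fix a real $w\in C_c(\R)$ and put
\[
c_n(v)=\int w(x)\varphi_n(x)\varphi_n(x+[v]_n)dx,\qquad C_j(v)=\sum_l\int w(x)\psi_{j,l}(x+v)\overline{\psi_{j,l}(x)}dx .
\]
The $C_j$ are continuous and $\sum_j\|C_j\|_\infty\le\|w\|_\infty$. We claim that
\begin{align}\label{claim}
c_n-\sum_jz_j^nC_j\to0\qquad\text{in }\LL^2([-T,T])\text{ for every }T.
\end{align}
For $b\in C_c(\R)$, uniform continuity of $b$ and $w$ gives
\[
\int b\,\overline{z_j^n}\,c_n\,dv=\iint b(y-x)w(x)\overline{z_j^n(y)}A_n(y,x)z_j^n(x)\,dx\,dy+o(1)\to\int b\,C_j\,dv .
\]
So $\overline{z_j^n}c_n\to C_j$ weakly. By Plancherel's theorem $c_n=\int e_n^\lambda\varrho_n(d\lambda)$, where $\varrho_n$ is the projection of $(2\pi)^{-1}\widehat{w\varphi_n}\,\overline{\widehat\varphi_n}\,d\xi$ on $\T_n$. The Cauchy--Schwarz inequality yields $|\varrho_n|(E)\le\|w\|_\infty\nu_n(E)^{1/2}$.

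Given $\varepsilon$, take $J$ and $R$ from (c). We split the last integral over $Z_n$, the sets $B(\lambda_n^j,R)\setminus Z_n$ for $j\le J$, and the rest. The first part tends to $0$ by (b) and Lemma \ref{wiener}. The last part is bounded by $\|w\|_\infty\sqrt\varepsilon$. The part with index $j$ has the form $z_j^n\eta_j^n$, where $\eta_j^n$ is bounded and within $O(\De_n)$ of an $R\|w\|_\infty$-Lipschitz function. Thus $(\eta_j^n)_n$ is relatively compact in $\LL^2([-T,T])$.

For $l\le J$ the function $\overline{z_l^n}(c_n-\sum_{j\le J}z_j^nC_j)$ tends weakly to $0$. By compactness, $c_n-\sum_{j\le J}z_j^nC_j$ is asymptotically orthogonal to $\sum_{j\le J}z_j^n(C_j-\eta_j^n)$. Therefore, in $\LL^2([-T,T])$,
\[
\limsup_n\Big\|c_n-\sum_{j\le J}z_j^nC_j\Big\|^2\le\limsup_n\Big\|c_n-\sum_{j\le J}z_j^n\eta_j^n\Big\|^2\le2T\|w\|_\infty^2\varepsilon .
\]
Since $J$ may be increased in (c), we obtain \eqref{claim}.

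Now fix $u'$ and take $w=b(u'-\cdot)$. The integral in (P2) equals $c_n(u-[u']_n)+o(1)$ uniformly in $u$, and $z_j^n(u-[u']_n)=z_j^n(u)\overline{z_j^n(u')}$. Taking real parts in \eqref{claim} gives (P2) in $\LL^2_{loc}(du)$ for each $u'$, and hence (P2) by dominated convergence. Proposition \ref{prop1} completes the proof. \qed

\medskip\noindent
\textit{Proof of part (ii).} Let $\mathcal J\subset\N$. Choose $\psi_{j,n}\in C_c^\infty((0,\infty))$, equal to $0$ for $j>n$, with $\sum_j\|\psi_{j,n}-\psi_j\|^2\to0$. Choose real $\chi_n\in C_c^\infty((0,\infty))$ with $\chi_n^2dx\to\rho$ weakly. Let $\mathcal S_n$ be the family of the pairs
\[
(\omega_j+2\pi j,\ \psi_{j,n}),\quad j\in\mathcal J,\ j\le n,\qquad\text{and}\qquad(1/l,\ n^{-1/2}\chi_n),\quad l=1,\dots,n .
\]
Their first coordinates are distinct, positive and not in $2\pi\Z$. Summing over $(a,\psi)\in\mathcal S_n$, we define
\[
h_{n,\De}(x)=\sqrt2\re\sum\psi(x)e^{\ii ax/\De},\qquad g_{n,\De}(x)=\sqrt2\re\sum\frac{\psi(x)e^{\ii ax/\De}}{(1-e^{-\ii a})^k}.
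\]
Fix $n$. Then $\|g_{n,\De}\|\le C_n$ for all $\De$. As $\De\to0$ we have $\|\nabla_\De g_{n,\De}-h_{n,\De}\|\to0$ and
\begin{align}\label{hh}
\int h_{n,\De}(u-s)h_{n,\De}(u'-s)b(s)ds-\re\sum e^{\ii a(u-u')/\De}\int\psi(u-s)\overline{\psi(u'-s)}b(s)ds\to0,
\end{align}
uniformly in $u,u'$ and in $b$ with $\|b\|_\infty+\|b'\|_\infty\le1$. Indeed, all other terms of the product contain a factor $e^{\ii(a\pm a')s/\De}$ or its conjugate with $a\pm a'\ne0$, and we integrate by parts.

Let $\varepsilon_0=1$. Recursively, we choose $0<\varepsilon_n\le\varepsilon_{n-1}$ with $\varepsilon_nC_n\le2^{-n}\varepsilon_{n-1}$. Then we choose $\De_n\le\min(n^{-3},\varepsilon_n/n)$ so small that both errors above are at most $1/n$ and $\|\nabla_{\De_n}\sum_{m<n}\varepsilon_mg_{m,\De_m}\|\le\varepsilon_n/n$. Put $g=\sum_n\varepsilon_ng_{n,\De_n}$ and $h_n=h_{n,\De_n}$. Then
\[
\|\varepsilon_n^{-1}\nabla_{\De_n}g-h_n\|\le2/n+2^{k-n}.
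\]
By \eqref{hh} with $u=u'=0$ we have $\|h_n\|\to1$ and $h_n^2dx\to\Pi$ weakly. Hence $\|\varphi_n-h_n\|\to0$ and $\Pi_n\schw\Pi$. Also $\tau(\De_n)\sim\varepsilon_n\ge n\De_n$, which implies (A).

The functions $z_j^n(u)=\exp(\ii\omega_j[u/\De_n])$ satisfy (P1) by \eqref{osc}. We evaluate \eqref{hh} at $([u]_n,[u']_n)$. The pairs of the first type contribute $c^b(u,z^n(u);u',z^n(u'))+o(1)$. The contribution of the other pairs is bounded by $C|n^{-1}\sum_{l\le n}\exp(\ii([u]_n-[u']_n)/(l\De_n))|$. By \eqref{osc} its squared norm on $[0,T]^2$ is at most $CT^2/n+C(n^2\De_n)^2$. So (P2) holds for $b\in C_c^1(\R)$, and by density for $b\in C_c(\R)$. It remains to apply Proposition \ref{prop1}. \qed

\subsection{Proof of Theorem \ref{th1}}

Fix $p,t>0$ and let $v(\De)=\mathrm{var}\,V(G,p,\De)_t$. For jointly Gaussian standard variables $N,N'$ with correlation $r$, the Hermite expansion gives $\mathrm{cov}(|N|^p,|N'|^p)=\sum_{l\ge2}w_lr^l$. Here $w_l\ge0$, $\sum_lw_l<\infty$, and $w_2>0$ because $\E[|N|^p(N^2-1)]=pm_p$. Hence
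\begin{align}\label{var}
v(\De)=\sum_{l\ge2}w_l\int F_\De\,d\nu_\De^{*l},\qquad F_\De(\xi):=\Big|\De\sum_{i=k}^{[t/\De]}e^{\ii i\De\xi}\Big|^2 .
\end{align}
Let $d_\De(\xi)$ be the distance of $\xi$ from $(2\pi/\De)\Z$. For small $\De$,
\begin{align}\label{F}
F_\De\le\frac C{1+d_\De^2},\qquad F_\De\ge\frac{t^2}4\quad\text{on }\{d_\De\le1/t\}.
\end{align}
Convolution with a probability measure does not increase the supremum in \eqref{kappa}. This gives the upper bound in
\begin{align}\label{vk}
c\,\kappa(\De)^2\le v(\De)\le C\kappa(\De).
\end{align}
For the lower bound we keep the term $w_2\iint F_\De(\xi-\xi')\nu_\De(d\xi)\nu_\De(d\xi')$ and cut $[\lambda,\lambda+1]$ into $\lceil t\rceil$ equal pieces. The key step is the following proposition.

\begin{prop}\label{prop2}
Assume (A). If $v(\De)\to v_0$ as $\De\to0$, then $v_0=0$.
\end{prop}
\textit{Proof.} Let $F(\xi)=|\int_0^te^{\ii u\xi}du|^2$. Then $F_\De1_{[-\pi/\De,\pi/\De]}\to F$ uniformly on $\R$, so
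\begin{align}\label{split}
v(\De)=Q(\nu_\De)+a(\De)+o(1),
\end{align}
where
\[
Q(\nu):=\sum_lw_l\int F\,d\nu^{*l},\qquad a(\De):=\sum_lw_l\int_{|\xi|>\pi/\De}F_\De\,d\nu_\De^{*l}.
\]
The term $a(\De)\ge0$ is the contribution of aliasing. The functional $Q$ is uniformly continuous on probability measures with respect to the total variation norm. With $\ell:=1/(2t)$ it satisfies
\begin{align}\label{Q}
Q(\nu)\le C\sup_\lambda\nu([\lambda,\lambda+\ell]).
\end{align}

\noindent
\textit{Step 1: aliasing is rare.} Put $N(\delta)=\int\min(1,|\delta\xi|^{2k})\mu(d\xi)$. Let $M_\delta$ be the image of the probability measure $N(\delta)^{-1}\min(1,|\delta\xi|^{2k})\mu(d\xi)$ under $\xi\mapsto\zeta=\delta\xi$. For $x\in[0,4]$ define
\[
S_x(\zeta)=\frac{\Lambda(x\zeta)}{\min(1,|\zeta|^{2k})},\qquad\mathcal T_\delta(x)=\int S_x\,dM_\delta .
\]
For $x>0$ we have $\mathcal T_\delta(x)=\tau(x\delta)^2/N(\delta)$, and
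\begin{align}\label{image}
\text{the image of $\nu_{x\delta}$ under $\xi\mapsto\delta\xi$ equals }\ \mathcal T_\delta(x)^{-1}S_x\,M_\delta .
\end{align}
Treating $|\zeta|\le1$ and $|\zeta|>1$ separately, we see that for $x,x'\in[0,4]$ and $\zeta\ne0$
\begin{align}
&\Lambda(x\zeta)\le S_x(\zeta)\le C,\qquad\int_0^1S_x(\zeta)dx\ge c,\qquad S_0=0,\label{S1}\\
&|S_x(\zeta)-S_{x'}(\zeta)|\le C\big(|x-x'|+|e^{\ii(x-x')\zeta}-1|\big).\label{S2}
\end{align}
We claim the following, where $|E|$ is the Lebesgue measure of $E$.

\medskip\noindent
$(*)$ \textit{Let $\delta_n\to0$ and $E_n\subset(0,4]$ with $\liminf|E_n|>0$. If $\mathcal T_{\delta_n}\ge\eta>0$ on $E_n$, then there are $x_n\in E_n$ with $Q(\nu_{x_n\delta_n})\to v_0$.}

\medskip\noindent
Indeed, for $|\xi|>\pi/(4\delta)$, the bound \eqref{F} and the substitution $y=x\delta|\xi|$ give
\[
\int_0^4F_{x\delta}(\xi)dx\le\frac C{\delta|\xi|}\int_0^{4\delta|\xi|}\frac{dy}{1+\mathrm{dist}(y,2\pi\Z)^2/(4\delta)^2}\le C\delta .
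\]
By \eqref{image} and \eqref{S1}, all $\nu_{x\delta_n}$ with $x\in E_n$ are dominated by $C/\eta$ times one probability measure. So the integral over $E_n$ of the $l$-th term of $a(x\delta_n)$ is at most $Cw_l\min(1,(C/\eta)^l\delta_n)$. By dominated convergence $\int_{E_n}a(x\delta_n)dx\to0$, and $(*)$ follows from \eqref{split}.

From now on we assume that $v_0>0$ and derive a contradiction.

\medskip\noindent
\textit{Step 2: spectral peaks.} Take any $\delta_n'\to0$. By \eqref{S1}, $\mathcal T_{\delta_n'}\ge c$ on a set of measure at least $c$. By $(*)$, \eqref{Q}, \eqref{image} and symmetry, for large $n$ there are intervals $I_n=[\lambda_n,\lambda_n+\ell]$ with $\lambda_n\ge0$ and
\[
\int_{I_n}\min(1,|\delta_n'\xi|^{2k})\mu(d\xi)\ge cN(\delta_n').
\]
By (A) we have $N(\delta)/\delta^{2k}\to\infty$, which forces $\lambda_n\to\infty$. So the left side is at most $C\min(1,(\delta_n'\lambda_n)^{2k})\mu(I_n)$. The inequality $\min(1,xy)\ge\min(1,x)\min(1,y)$ gives $N(\delta_n')\ge\min(1,(\delta_n'\lambda_n)^{2k})N(1/\lambda_n)$. Hence $\mu(I_n)\ge cN(1/\lambda_n)$. We now pass to the scale of the peak and put $\delta_n=1/\lambda_n$, $M_n=M_{\delta_n}$ and $\mathcal T_n=\mathcal T_{\delta_n}$. Then
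\begin{align}\label{peak}
M_n([1,1+\ell\delta_n])\ge c .
\end{align}

\noindent
\textit{Step 3: almost periods.} We apply Lemma \ref{cc} to the measures $M_n$ on the line and obtain centres $\zeta_n^j$ and sets $Z_n$. We may assume that $M_n(Z_n)\to\vartheta\in[0,1]$. Given $\varepsilon\in(0,1/2)$, take $J$ and $R\ge1$ from (c) and consider the Bohr set
\[
\mathcal B_n=\{y\in(0,\varepsilon/R]:\ |e^{\ii y\zeta_n^j}-1|\le\varepsilon\text{ for all }j\le J\}.
\]
Partition the $J$-dimensional torus into $P$ cells of diameter at most $\varepsilon$. The preimage in $[0,\varepsilon/R]$ of some cell under $y\mapsto(e^{\ii y\zeta_n^j})_{j\le J}$ has measure at least $\varepsilon/(RP)$, and its non-zero differences lie in $\mathcal B_n\cup(-\mathcal B_n)$. Thus $|\mathcal B_n|\ge\varepsilon/(2RP)$ for all $n$. If $y\in\mathcal B_n$ and $|\zeta-\zeta_n^j|\le R$ for some $j\le J$, then $|e^{\ii y\zeta}-1|\le2\varepsilon$. By (c), \eqref{S1} and \eqref{S2} we conclude that, for large $n$,
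\begin{align}\label{ap}
\int_{\R\setminus Z_n}|S_{x+y}-S_x|\,dM_n\le C\varepsilon,\qquad x\in\{0,\pi\},\ y\in\mathcal B_n .
\end{align}
Here and below $c$ and $C$ do not depend on $\varepsilon$.

\medskip\noindent
\textit{Step 4: the case $\vartheta>0$.} The function $\Lambda$ is a trigonometric polynomial with constant term $\binom{2k}k\ge2$. By (b) and Lemma \ref{wiener},
\[
\int_{Z_n}\Lambda(y\zeta)M_n(d\zeta)\to\binom{2k}k\vartheta\qquad\text{in }\LL^2([0,1],dy).
\]
By \eqref{S1}, $\mathcal T_n\ge\vartheta$ on a set $E_n\subset\mathcal B_n$ with $|\mathcal B_n\setminus E_n|\to0$. For $y\in E_n$, \eqref{image} and \eqref{ap} with $x=0$ give
\[
\sup_\lambda\nu_{y\delta_n}([\lambda,\lambda+\ell])\le\frac C\vartheta\Big(\varepsilon+\sup_\zeta M_n(Z_n\cap B(\zeta,1))\Big).
\]
Now $(*)$, \eqref{Q} and (b) imply $v_0\le C\varepsilon/\vartheta$. As $\varepsilon$ is arbitrary, this is a contradiction.

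\medskip\noindent
\textit{Step 5: the case $\vartheta=0$.} Since $S_\pi(1)=4^k$, we deduce from \eqref{peak} and \eqref{image} that $\mathcal T_n(\pi)\ge c$ and $\nu_{\pi\delta_n}(I_n)\ge c$ for large $n$. The bound \eqref{ap} now holds for the integral over all of $\R$. For small $\varepsilon$, large $n$ and $y\in\mathcal B_n$ we thus have
\[
\mathcal T_n(\pi+y)\ge c/2,\qquad\|\nu_{(\pi+y)\delta_n}-\nu_{\pi\delta_n}\|_{TV}\le C\varepsilon .
\]
We apply $(*)$ with $E_n=\pi+\mathcal B_n$, use the uniform continuity of $Q$ and let $\varepsilon\to0$. This gives $Q(\nu_{\pi\delta_n})\to v_0$, and so $a(\pi\delta_n)\to0$ by \eqref{split}. On the other hand, for $\De=\pi\delta_n$ we have $I_n+I_n=[2\pi/\De,2\pi/\De+1/t]$. By \eqref{F},
\[
a(\pi\delta_n)\ge w_2\frac{t^2}4\,\nu_{\pi\delta_n}(I_n)^2\ge c .
\]
This contradiction proves the proposition. \qed

\medskip\noindent
\textit{Proof of Theorem \ref{th1}.} For bounded deterministic $\sigma$ all moments of $V(X,p,\De)_t$ are bounded in $\De$. Hence convergence in law implies convergence of the mean and the variance.

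\medskip\noindent
\textit{The Gaussian core.} If $V(G,p,\De)_t$ converges in law as $\De\to0$, then $\kappa(\De)\to0$ by Proposition \ref{prop2} and \eqref{vk}. Suppose instead that it converges in probability, and thus in $\LL^2$, along a sequence $\De_n$. As in Step 1 of the proof of Proposition \ref{prop1}, the weak convergence $\varphi_n\to0$ gives $\E[HV(G,p,\De_n)_t]\to m_pt\,\E[H]$ for all bounded $H$. So the limit is constant, and $\kappa(\De_n)\to0$ by \eqref{vk}. Conversely, $\kappa\to0$ implies convergence to $m_pt$ by \eqref{vk}.

\medskip\noindent
\textit{(i)$\Rightarrow$(ii).} It remains to show that $\Pi_\De$ converges. Define the measure $\varpi_\De$ by $\int b\,d\varpi_\De=\De\sum_{i=k}^{[t/\De]}\int b(i\De-\theta)\Pi_\De(d\theta)$. For continuous $b$ with $|b|\le1$ and $\sigma=(1+\varepsilon b)^{1/2}$, $0<\varepsilon\le1/2$, Taylor's formula gives
\[
\E V(X,p,\De)_t=m_p\Big(t+\frac{p\varepsilon}2\int b\,d\varpi_\De\Big)+O(\varepsilon^2)+O(\De).
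\]
The left side converges for every $\varepsilon$, so $\int b\,d\varpi_\De$ converges. If the integrals of every bounded continuous function against a sequence of finite measures on $\R$ converge, then the sequence converges weakly and is tight (Alexandrov's theorem, \cite[Section 8.7]{Bo07}). Hence $\Pi_\De$ is tight along every sequence under consideration. Each limit point $\Pi$ satisfies
\[
\int_0^te^{\ii yu}du\int e^{-\ii y\theta}\Pi(d\theta)=\lim\int e^{\ii ys}\varpi_\De(ds),\qquad y\in\R,
\]
and this determines $\Pi$. The same expansion shows that \eqref{LLN} can hold with at most one measure.

\medskip\noindent
\textit{(ii)$\Rightarrow$(iii).} We apply the proof of Theorem \ref{th3}(i) to an arbitrary subsequence. Since $\kappa(\De_n)\to0$, property (a) of Lemma \ref{cc} shows that there are no sequences $\lambda_n^j$. So $\mathcal J=\emptyset$, $\rho=\Pi$, and $L(f)$ is the limit in \eqref{LLN}. Stable convergence to an $\mathcal F$-measurable limit is convergence in probability.

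The implication (iii)$\Rightarrow$(i) is obvious. \qed

\subsection{Proof of Theorem \ref{th2}}

\textit{Proof of part (ii).} Condition (A) holds by Remark \ref{rem1}. By Theorem \ref{th3}(i), every subsequence has a further subsequence along which \eqref{sub} holds for a profile satisfying \eqref{Pi}. As $\Pi$ is singular, all $\psi_j$ vanish and $\rho=\Pi$. Hence $L(f)$ is the limit in \eqref{LLN}, and the convergence holds in probability. \qed

\medskip\noindent
\textit{Proof of part (i).} By part (ii) and Theorem \ref{th1}, $g_0$ satisfies (A) and $\kappa(\De)\to0$. These properties, and $\nu_\De$ itself, depend only on $|\widehat g_0|$. So it suffices to construct a weight function $g$ with $|\widehat g|=|\widehat g_0|$ and $\Pi_\De\schw\Pi$. We will multiply $\widehat g_0$ by a Blaschke product that delays different frequency bands by different amounts, the delays being distributed according to $\Pi$.

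\medskip\noindent
\textit{Step 1: $\nu_\De$ is almost translation invariant.} Let $\varphi_\De^0$ and $\Pi_\De^0$ belong to $g_0$, and let $\Phi_\De$ be the Fourier transform of $(2\pi)^{-1/2}\varphi_\De^0$. Then $\nu_\De=|\Phi_\De|^2d\xi$ and
\begin{align}\label{inv}
\|\Phi_\De(\cdot+y)-\Phi_\De\|^2=\int|e^{\ii y\theta}-1|^2\,\Pi_\De^0(d\theta)\to0,
\end{align}
locally uniformly in $y$. So $\|\nu_\De(\cdot+y)-\nu_\De\|_{TV}\to0$ locally uniformly in $y$. Comparing disjoint translates, we also get $\sup_x\nu_\De([x,x+L])\to0$ for every $L$. For $L,r>0$ put
\[
\epsilon_{L,r}(\De,R)=\nu_\De([R-r,R+r])+\sup_{R'>R}\ \sup_h\Big|\int_{[R,R')}h\,d\nu_\De\Big|,
\]
where $h$ runs through the $L$-periodic functions with mean zero and $|h|\le2$. Writing $h(\xi)=L^{-1}\int_0^L\{h(\xi)-h(\xi+y)\}dy$, we bound the last integral by
\[
2\sup_{|y|\le L}\|\nu_\De(\cdot+y)-\nu_\De\|_{TV}+4\sup_x\nu_\De([x,x+L]).
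\]
This gives the first of the relations
\begin{align}\label{eps}
\lim_{\De\to0}\sup_R\epsilon_{L,r}(\De,R)=0,\qquad\lim_{R\to\infty}\sup_{\De\le1}\epsilon_{L,r}(\De,R)=0 .
\end{align}
The second follows from the first, since $\{\nu_\De:\De_0\le\De\le1\}$ is tight for every $\De_0>0$.

\medskip\noindent
\textit{Step 2: periodic sets of zeros.} Choose positive continuous $1$-periodic functions $d_n$ whose laws $\Pi^{(n)}$ under the uniform distribution on $[0,1]$ converge to $\Pi$. This is done by approximating the quantile function of $\Pi$ in measure. For $a$ in the upper half-plane put $p_a(\xi)=2\,\mathrm{Im}(a)/|\xi-a|^2$, and let $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel.

Fix $n$ and choose $\eta>0$ with $\|P_\eta*d_n-d_n\|_\infty\le1/n$. Let $\mathcal E_L$ be the set of $x\in[0,1)$ with $\int_0^xd_n(y)dy\in(2\pi/L)\Z$, and put $\mathcal Z_n=\{L(x+m+\ii\eta):x\in\mathcal E_L,\ m\in\Z\}$. Then
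\[
\sum_{a\in\mathcal Z_n}p_a(\xi)=\frac{2\pi}L\sum_{x\in\mathcal E_L}\sum_{m\in\Z}P_\eta(\xi/L-x-m).
\]
As $L\to\infty$, the measure $(2\pi/L)\sum_{x\in\mathcal E_L}\delta_x$ converges to $d_n(x)dx$ on $[0,1]$. So the right side equals $(P_\eta*d_n)(\xi/L)+o(1)$ uniformly in $\xi$. We fix $L=L_n$ so large that
\begin{align}\label{per}
\Big|\sum_{a\in\mathcal Z_n}p_a(\xi')-d_n(\xi/L_n)\Big|\le\frac3n\qquad\text{whenever }|\xi-\xi'|\le n .
\end{align}
By periodicity there is $C_n\ge1$ such that, for all $\xi\in\R$ and $r\ge1$,
\begin{align}\label{tail}
\sum_{a\in\mathcal Z_n:\ |\re a-\xi|\ge r}p_a(\xi)\le C_n/r .
\end{align}

\noindent
\textit{Step 3: the inner function.} Put $r_n=n+n(C_1+\dots+C_{n+1})$ and $R_0=0$. By \eqref{eps} we can choose $R_n\ge R_{n-1}+2^nC_n+2r_n$ with $\sup_{\De\le1}\epsilon_{L_n,r_n}(\De,R_n)\le2^{-n}$. Dominated convergence gives
\begin{align}\label{sumeps}
\sum_n\epsilon_{L_n,r_n}(\De,R_n)\to0\qquad\text{as }\De\to0 .
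\end{align}
Let $\mathcal Z$ consist of the points $a\in\mathcal Z_n$ with $\re a\in[R_n,R_{n+1})$, $n\ge1$, and of their mirror images $-\bar a$. The function $D=\sum_{a\in\mathcal Z}p_a$ is even. Let $\xi\in[R_n+r_n,R_{n+1}-r_{n+1}]$ and $|\xi'-\xi|\le n$. We compare $D(\xi')$ with the sum in \eqref{per} by means of \eqref{tail}. The omitted or added points from $\mathcal Z_m$, $m\le n+1$, and the corresponding mirror images contribute at most $2/n$. The points with $m\ge n+2$ and their mirror images contribute at most $2\sum_{m\ge n+2}2^{-m}\le1/n$. Hence
\begin{align}\label{delay}
|D(\xi')-d_n(\xi/L_n)|\le6/n .
\end{align}
In particular $\sum_{a\in\mathcal Z}\mathrm{Im}(a)/(1+|a|^2)<\infty$. So the Blaschke product $\Theta$ with zeros $\mathcal Z$ converges and is bounded in the upper half-plane \cite[Chapter II]{Ga07}. As $\mathcal Z$ has no finite accumulation point, $\Theta$ is analytic across $\R$. Normalising $\Theta(0)=1$ and taking the logarithmic derivative, we get
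\[
\Theta(\xi)=\exp\Big(\ii\int_0^\xi D(x)dx\Big),\qquad\Theta(-\xi)=\overline{\Theta(\xi)},\qquad\xi\in\R .
\]
By the Paley--Wiener theorem, $\widehat g=\Theta\widehat g_0$ defines a real function $g\in\LL^2$ that vanishes outside $\R_+$, and $|\widehat g|=|\widehat g_0|$.

\medskip\noindent
\textit{Step 4: the limit.} Fix $y\in\R$. Plancherel's theorem and \eqref{inv} give
\begin{align*}
\int e^{\ii y\theta}\Pi_\De(d\theta)&=\int\Theta(\xi+y)\overline{\Theta(\xi)}\,\Phi_\De(\xi+y)\overline{\Phi_\De(\xi)}\,d\xi\\
&=\int\exp\Big(\ii\int_\xi^{\xi+y}D(x)dx\Big)\nu_\De(d\xi)+o(1).
\end{align*}
The $\nu_\De$-mass of every bounded set tends to $0$, and by \eqref{sumeps} so does that of $\bigcup_n[R_n-r_n,R_n+r_n]$. By symmetry and \eqref{delay}, and then by \eqref{sumeps} again, the last integral equals
\begin{align*}
&2\sum_n\int_{[R_n,R_{n+1})}e^{\ii yd_n(\xi/L_n)}\nu_\De(d\xi)+o(1)\\
&\qquad=2\sum_n\nu_\De([R_n,R_{n+1}))\int e^{\ii y\theta}\Pi^{(n)}(d\theta)+o(1).
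\end{align*}
Each weight $2\nu_\De([R_n,R_{n+1}))$ tends to $0$, and their sum tends to $1$. Hence $\Pi_\De\schw\Pi$. \qed

\medskip\noindent
\textit{Proof of part (iii).} Let $\psi^2$, with $\psi\ge0$, be the density of the absolutely continuous part of $\Pi$. The densities of the convolutions of $\Pi$ with the uniform law on $[0,1/m]$ converge almost everywhere to $\psi^2$. Approximating their square roots in $\LL^2$ with summable errors, we find $0\le h_m\in C_c^\infty((0,\infty))$ with $\|h_m\|=1$, $h_m^2dx\schw\Pi$ and $h_m\to\psi$ almost everywhere. By Fatou's lemma $\liminf_m\int_0^Ah_mdx>0$ for some $A<\infty$. By repeating terms we may assume that $\|h_m'\|\le Cm$. We define the Weierstrass type function
\[
g=\sum_{m\ge1}g_m,\qquad g_m(x)=2^{-m/2}h_m(x)\cos(2^mx).
\]
Let $n=n(\De)$ satisfy $2^n\De\in[1,2)$, and consider a sequence $\De\to0$ along which $2^n\De\to y\in[1,2]$. The bounds $\|\nabla_\De g_m\|\le C\|g_m\|$ and $\|\nabla_\De g_m\|\le C\De\|g_m'\|$ give $2^{n/2}\|\nabla_\De g_{n+j}\|\le C2^{-|j|/2}$. For fixed $j\in\Z$ we have in $\LL^2$
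\[
2^{n/2}\nabla_\De g_{n+j}(x)=2^{-j/2}h_{n+j}(x)\re\big((1-e^{-\ii2^jy})^ke^{\ii2^{n+j}x}\big)+o(1).
\]
Let $b$ and $b'$ be bounded and continuous. When we integrate the product of two such terms against $b$, the oscillating parts are $O(n2^{-n})$ by integration by parts. Thus
\[
2^n\int b\,(\nabla_\De g)^2dx\to\frac12\sum_{j\in\Z}2^{-j}\Lambda(2^jy)\int b\,d\Pi,
\]
and the series is positive and finite. Hence $\Pi_\De\schw\Pi$ as $\De\to0$, and $c\De\le\tau(\De)^2\le C\De$ for small $\De$, which implies (A).

For $\De=2^{-n}$ the same expansion gives
\[
\Big|\int_0^A\varphi_\De(x)e^{-\ii2^nx}dx\Big|\ge c\int_0^Ah_n(x)dx+o(1).
\]
The Fourier transform of $1_{[0,A]}$ is $O(1/|\xi|)$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the left side is therefore at most $C(R\kappa(\De))^{1/2}+CR^{-1/2}$ for every $R\ge1$. So $\kappa(2^{-n})$ does not tend to $0$, and the assertion follows from Theorem \ref{th1}. \qed

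\end{document}
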